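\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lm}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{const}[theorem]{Construction}
\newtheorem{rem}[theorem]{Remark}
\newtheorem{nist}[theorem]{}

\newcommand{\Ult}{{\sf Ult}}
\newcommand{\RC}{{\sf RC}}
\newcommand{\cl}{{\rm cl}}
\newcommand{\cf}{{\rm cf}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\con}{\smallfrown}
\newcommand{\ncon}{\not\smallfrown}
\newcommand{\res}{{\upharpoonright}}
\newcommand{\cc}{\mathfrak c}

\title{\bf Connected de Vries Algebras:\\ From Gleason Covers to Continua}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
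\maketitle

\begin{abstract}
Assuming the Generalized Continuum Hypothesis, we show that every atomless complete Boolean algebra underlies a connected de Vries algebra. Equivalently, every compact Hausdorff space without isolated points has the same Gleason cover as some continuum. The continuum may be chosen to have trivial shape and the least possible weight. For spaces of $\pi$-weight at most $\aleph_1$, and for several other classes, no hypothesis beyond ZFC is needed. We also settle, in ZFC, the corresponding problems for algebras that need not be complete: every atomless Boolean algebra is a model of the Region Connection Calculus, but some atomless Boolean algebra admits no connected normal contact relation.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{{\em Keywords:} de Vries algebra, contact algebra, Gleason cover, irreducible map, co-absolute spaces, continuum, shape, weak density, entangled set.}
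\footnotetext{{\em Mathematics Subject Classification:} 54G05, 54D05, 54C10, 54E05, 54F15, 06E15, 03E50.}}

\section{Introduction}

The de Vries duality \cite{deV} presents a compact Hausdorff space $X$ by two pieces of data: the complete Boolean algebra $\RC(X)$ of its regular closed sets, and the contact relation, which holds between two such sets when they intersect. Dimov, Ivanova-Dimova and Tholen \cite{DIT} derived this duality from Stone's by treating the two pieces separately. The Boolean algebra $A$ is dual to the Gleason cover $\Ult(A)$ of $X$, and the contact relation amounts to an irreducible map $\Ult(A)\to X$. The compact Hausdorff spaces thus fall into classes of {\em co-absolute} spaces, one class for each complete Boolean algebra, and passing from Stone to de Vries means filling in these classes.

The duality does not say which spaces a given class contains. Each class contains an extremally disconnected space, and the first question is whether it also contains a connected one. In the language of the region-based theory of space, one asks whether the parthood order on regions can, by itself, prevent a space from being connected. An atom is an obvious obstruction. Among atomless algebras, the unit interval takes care of the one with a countable dense subset, and ordered continua take care of those with a dense tree (cf.\ \cite{Wil}). Beyond these cases the problem has been difficult even for individual algebras. Fishel and Papert \cite{FP} asked in 1964 whether a continuum can support a normal measure, which is to ask whether {\em some} atomless measure algebra occurs. Plebanek \cite{Ple} gave the positive answer in 2015.

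Our first goal is an answer for all complete Boolean algebras.

\begin{thmA}
Assume {\rm GCH}. For a complete Boolean algebra $A$ with more than two elements, the following are equivalent:
\begin{enumerate}
\item[\rm(i)] $A$ is atomless;
\item[\rm(ii)] $A$ underlies a connected de Vries algebra;
\item[\rm(iii)] $\Ult(A)$ is the Gleason cover of a continuum;
\item[\rm(iv)] $\Ult(A)$ is the Gleason cover of a continuum of trivial shape whose weight is the density of $A$.
\end{enumerate}
\end{thmA}

In fact, the class of an atomless algebra then contains a space of the shape of any prescribed non-empty separable compact space. So the Boolean half of a de Vries algebra carries none of the shape invariants of the space. We have not been able to remove GCH from Theorem A. What we prove in ZFC is a general criterion (Theorem \ref{assembly}). It applies outright to algebras of density at most $\aleph_1$, to algebras that are everywhere of large cellularity, and to the ccc algebras whose least number of complete generators has everywhere uncountable cofinality. Plebanek's theorem is an instance of the last case.

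Our second goal is to determine the roles of normality and completeness, the two properties that distinguish de Vries algebras among contact algebras. Here the answers need no extra hypothesis. If normality is weakened to extensionality, one obtains the models of the Region Connection Calculus, or RCC algebras \cite{Ste,DW}.

\begin{thmB}
Every atomless Boolean algebra underlies an RCC algebra.
\end{thmB}

\begin{thmC}
There is an atomless Boolean algebra that admits no connected normal contact relation. Its Stone space has no isolated points and admits no irreducible map onto a continuum.
\end{thmC}

Contact relations with prescribed properties on a given Boolean algebra are studied in \cite{KDW}. We have not found Theorems B and C in the literature.

Several of our tools come from elsewhere. The construction of continua is modelled on the repeated attachment of cylinders in \cite{Ple}. Instead of enlarging a measure algebra at each step, however, we have to find the new coordinates inside a given algebra. The cardinal estimate that makes this possible under GCH is essentially Bozeman's theorem on weak density \cite{Boz}; Balcar and Simon \cite{BS} used the same invariant to construct special points in extremally disconnected spaces. The example for Theorem C uses the entangled sets of Bonnet and Shelah \cite{BoSh} and Todor\v cevi\'c \cite{Tod}. The way in which it produces a clopen set was suggested by the theorem of Emeryk and Kulpa \cite{EK} that the Sorgenfrey line has no connected compactification.

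The paper is organized as follows. Section 2 collects the background. In Section 3 we introduce splitting chains of subalgebras and turn them into continua. Section 4 shows when such chains exist, and Section 5 deduces Theorem A and its ZFC versions. Theorems B and C are proved in Sections 6 and 7.

\section{Brief review: Stone, Gleason, de Vries}

\begin{nist}\label{boole}
{\em Boolean algebras.} We work in ZFC and write $\cc=2^{\aleph_0}$. In a Boolean algebra $A$ the complement of $a$ is $a^*$, and $a-b=a\wedge b^*$. We say that $a$ {\em meets} $b$ if $a\wedge b>0$. An {\em antichain} is a set of pairwise disjoint non-zero elements. Elements of $A$ are identified with clopen subsets of the Stone space $\Ult(A)$, and $\chi_a$ is the characteristic function of $a$.

A set $D\subseteq A$ is {\em dense} if every $a>0$ lies above a non-zero member of $D$. The {\em density} $\pi(A)$ is the least size of a dense set. Writing $A\res a$ for the relative algebra, we call $A$ {\em $\pi$-homogeneous} if $\pi(A\res a)=\pi(A)$ for all $a>0$. Since $\pi(A\res a)$ is monotone in $a$, the elements $a>0$ with $A\res a$ $\pi$-homogeneous are always dense. For complete $A$, we let $g(A)$ be the least size of a set that generates $A$ as a complete algebra.
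\end{nist}

\begin{nist}\label{contact}
{\em Contact algebras.} Following \cite[2.4]{DIT}, consider these conditions on a relation $\con$ on $A$:
\begin{itemize}
\item[(C1)] $a\con a$ for $a>0$;
\item[(C2)] $a\con b$ only if $a,b>0$;
\item[(C3)] $\con$ is symmetric;
\item[(C4)] $a\con(b\vee c)$ if, and only if, $a\con b$ or $a\con c$;
\item[(C5)] if $a\ncon b$, there is $c$ with $a\ncon c$ and $b\ncon c^*$;
\item[(C6)] if $a<1$, there is $b>0$ with $b\ncon a$.
\end{itemize}
A {\em contact relation} satisfies (C1--4), and it is {\em normal} if it satisfies (C1--6). A {\em de Vries algebra} is a complete Boolean algebra with a normal contact relation. A contact relation is {\em connected} if $a\con a^*$ whenever $0<a<1$. An {\em RCC algebra} is a Boolean algebra with a connected contact relation satisfying (C6).

An RCC algebra with more than two elements is atomless. Indeed, for an atom $a$, condition (C6) gives $b>0$ with $b\ncon a^*$. Then $b\le a$, so $b=a$, contradicting connectedness.
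\end{nist}

\begin{nist}\label{irred}
{\em Irreducible maps.} A continuous surjection $q:\Ult(A)\to X$ onto a Hausdorff space is {\em irreducible} if no proper closed set is mapped onto $X$. Equivalently, every $a>0$ contains $q^{-1}(O)$ for some non-empty open $O\subseteq X$. If $A$ is complete, $a\mapsto q(a)$ is then an isomorphism $A\to\RC(X)$, and $q$ is the Gleason cover of $X$ (see \cite{Gle} and \cite[2.8]{DIT}).

A normal contact relation on any Boolean algebra $A$ extends to a closed equivalence relation on $\Ult(A)$ (see \cite{DV} and \cite[2.5]{DIT}). The quotient map $q:\Ult(A)\to X$ satisfies
$$a\con b\iff q(a)\cap q(b)\neq\emptyset,$$
and it is irreducible by (C6). Clearly $\con$ is connected precisely when $X$ is a {\em continuum}, that is, a connected compact Hausdorff space. For complete $A$, every irreducible map arises in this way \cite[Section 4]{DIT}.
\end{nist}

\begin{nist}\label{shape}
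{\em Shape.} A map $r:X\to Y$ of compact Hausdorff spaces is a {\em shape equivalence} if it induces a bijection of homotopy classes $[Y,K]\to[X,K]$ for every compact polyhedron $K$. If $Y$ is a point, $X$ is said to have {\em trivial shape}; taking for $K$ two points, one sees that $X$ is then a continuum.

The functor $[-,K]$ turns inverse limits of compact Hausdorff spaces into direct limits \cite[I.5]{MS}. We use this in the following form. Let $X\subseteq Y\times[0,1]^J$ be closed, and let $X_F$ be its projection to $Y\times[0,1]^F$ for finite $F\subseteq J$. If every projection $X_F\to Y$ is a homotopy equivalence, then $X\to Y$ is a shape equivalence.
\end{nist}

\section{A general framework for connected quotients}

\begin{defi}\label{chain}
Let $P$ be a subalgebra of a Boolean algebra $A$.

(1) An element $h\in A$ {\em splits} $P$ if every non-zero $p\in P$ meets both $h$ and $h^*$. A sequence $(h_k)_{k<\omega}$ is {\em independent over} $P$ if each $h_k$ splits the subalgebra generated by $P$ and $h_0,\dots,h_{k-1}$.

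(2) A {\em splitting chain} in $A$ consists of an increasing well-ordered family $(P_\xi)_{\xi<\delta}$ of subalgebras with dense union, together with sequences $(h_{\xi,k})_{k<\omega}$ independent over $P_\xi$, such that $h_{\xi,k}\in P_\eta$ whenever $\xi<\eta<\delta$.
\end{defi}

\begin{const}\label{constr}
Given a splitting chain, let $J=\{(\xi,p)\mid\xi<\delta,\ p\in P_\xi\}$ and define continuous functions $\Ult(A)\to[0,1]$ by
$$t_\xi=\sum_{k<\omega}2^{-k-1}\chi_{h_{\xi,k}},\qquad f_{\xi,p}=\chi_p\cdot t_\xi .$$
Let $q:\Ult(A)\to[0,1]^J$ have the coordinates $f_{\xi,p}$, and let $X$ be its image.
\end{const}

\begin{pro}\label{continuum}
The map $q:\Ult(A)\to X$ is irreducible. For every finite $F\subseteq J$, the projection $X_F$ contains the origin as a strong deformation retract. In particular, $X$ contains the origin and is a continuum of trivial shape.
\end{pro}

\begin{proof}
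By independence, an ultrafilter of $P_\xi$ extends to an ultrafilter of $A$ with any prescribed choice between $h_{\xi,k}$ and $h_{\xi,k}^*$ for each $k$. Hence
\begin{equation}\label{onto}
\Ult(A)\longrightarrow\Ult(P_\xi)\times[0,1],\quad\mathfrak u\longmapsto(\mathfrak u\cap P_\xi,\ t_\xi(\mathfrak u)),\quad\text{is surjective.}
\end{equation}
Given $a>0$, choose $\xi$ and $p\in P_\xi$ with $0<p\le a$. The open set $\{x\in X\mid x_{\xi,p}>0\}$ is non-empty by (\ref{onto}), and its preimage lies in $p$. So $q$ is irreducible.

For the second claim we use induction on $|F|$, the case $F=\emptyset$ being trivial. Let $\xi$ be the largest ordinal occurring in $F$, and let $F'$ consist of the pairs $(\eta,p)\in F$ with $\eta<\xi$. For such a pair, $p$ and all $h_{\eta,k}$ lie in $P_\xi$. So the coordinates in $F'$ depend only on $\mathfrak u\cap P_\xi$, and they define a surjection $q':\Ult(P_\xi)\to X_{F'}$. By (\ref{onto}),
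$$X_F=\bigl\{\bigl(q'(\mathfrak v),\ (\tau\chi_p(\mathfrak v))_{(\xi,p)\in F}\bigr)\bigm|\mathfrak v\in\Ult(P_\xi),\ \tau\in[0,1]\bigr\}.$$
Multiplying the coordinates in $F\setminus F'$ by a common factor in $[0,1]$ therefore defines a strong deformation retraction of $X_F$ onto $X_{F'}\times\{0\}$. The induction hypothesis applies to $X_{F'}$. The last claim follows from compactness and \ref{shape}.
\end{proof}

For complete algebras it suffices to have splitting chains locally.

\begin{theorem}\label{assembly}
Let $A$ be an atomless complete Boolean algebra in which the elements $a>0$ such that $A\res a$ has a splitting chain are dense. Let $Y$ be a non-empty separable compact Hausdorff space. Then there is a compact Hausdorff space $X$ with $\RC(X)\cong A$, a copy of $Y$ in $X$, and a retraction $X\to Y$ that is a shape equivalence. In particular, $A\cong\RC(X)$ for a continuum $X$ of trivial shape.
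\end{theorem}

\begin{proof}
Since $A$ is atomless, there is an infinite maximal antichain $(a_i)_{i\in I}$ such that each $A\res a_i$ has a splitting chain. Construction \ref{constr} gives irreducible maps $q_i:a_i\to X_i\subseteq[0,1]^{J_i}$. Let $J$ be the disjoint union of the $J_i$, and regard $X_i$ as a subset of $[0,1]^J$ by setting the other coordinates to $0$. Choose points $y_i$ $(i\in I)$ forming a dense subset of $Y$.

The extremally disconnected space $\Ult(A)$ is the Stone-\v Cech compactification of its dense open subspace $\bigcup_i a_i$. So there is a continuous map $q:\Ult(A)\to Y\times[0,1]^J$ that equals $(y_i,q_i)$ on $a_i$. Its image $X$ is the closure of $\bigcup_i\{y_i\}\times X_i$. As each $X_i$ contains the origin, $X$ contains $Y\times\{0\}$.

The coordinate of $q$ indexed by $(\xi,p)\in J_i$ vanishes outside $p$, and it is not identically zero if $p>0$. The elements $p$ that occur are dense in $A$. Hence $q$ is irreducible, and $\RC(X)\cong A$.

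For finite $F\subseteq J$, the projection $X_F$ is the union of $Y\times\{0\}$ and the finitely many sets $\{y_i\}\times(X_i)_{F\cap J_i}$ with $F\cap J_i\ne\emptyset$. Distinct members of this union meet only inside $Y\times\{0\}$. By Proposition \ref{continuum}, $X_F$ strongly deformation retracts onto $Y\times\{0\}$, so $X_F\to Y$ is a homotopy equivalence. Now apply \ref{shape}.
\end{proof}

\section{The existence of splitting chains}

Throughout this section $A$ is an atomless complete Boolean algebra. We call a subalgebra {\em split} if some element of $A$ splits it.

\begin{lm}\label{small}
Let $\lambda=\pi(A)$. If $\lambda=\aleph_0$, or if every subalgebra of size less than $\lambda$ is split, then $A$ has a splitting chain for which the set $J$ of Construction {\rm\ref{constr}} has size $\lambda$.
\end{lm}

\begin{proof}
If $\lambda=\aleph_0$, then $A$ has a countable dense subalgebra. Being atomless, it is free on generators $h_{n,k}$ $(n,k<\omega)$. Let $P_n$ be generated by the $h_{m,k}$ with $m<n$.

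Otherwise, list a dense set as $(d_\xi)_{\xi<\lambda}$. Recursively, let $P_\xi$ be generated by the $d_\eta$ and $h_{\eta,k}$ with $\eta<\xi$. Then $|P_\xi|<\lambda$, so we can choose $h_{\xi,0},h_{\xi,1},\dots$ in turn, each splitting the subalgebra generated by $P_\xi$ and its predecessors.
\end{proof}

For a subalgebra $P$, write $a\preceq_P b$ if every $p\in P$ that meets $a$ also meets $b$. Call $a,b$ {\em $P$-twins} if they are disjoint and non-zero, with $a\preceq_P b\preceq_P a$.

\begin{lm}\label{twins}
If there are $P$-twins below every non-zero element, then $P$ is split.
\end{lm}

\begin{proof}
Take a maximal family of twins $(a_i,b_i)$ with the elements $a_i\vee b_i$ pairwise disjoint. Their join is $1$. A non-zero $p\in P$ meets some $a_i\vee b_i$, hence both $a_i$ and $b_i$. So $\bigvee_i a_i$ splits $P$.
\end{proof}

If $P$ is not split, there is thus $b>0$ with no twins below it. On replacing $A$ by $A\res b$ and $P$ by $\{p\wedge b\mid p\in P\}$, we arrive at the situation
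\begin{equation}\label{notwins}
\text{there are no $P$-twins in $A$.}
\end{equation}

The next proposition is the bound of Bozeman \cite{Boz}, in a form that asks only for large density below every element. We include a proof. As usual, $2^{<\kappa}=\sup\{2^\mu\mid\mu<\kappa\}$.

\begin{pro}\label{gch}
Let $\kappa$ be infinite, and let $\pi(A\res b)>2^{<\kappa}$ for all $b>0$. Then every subalgebra $P$ of size at most $\kappa$ is split.
\end{pro}

\begin{proof}
Suppose not; we may assume (\ref{notwins}). List $P$ as $(p_\xi)_{\xi<\kappa}$, and let $P_\xi$ be generated by the $p_\eta$ with $\eta<\xi$. Let $D\supseteq P$ be the subalgebra generated by all joins of subsets of the $P_\xi$, $\xi<\kappa$. Then $|D|\le2^{<\kappa}$. For $a\in A$ put
$$\cl_\xi(a)=\Bigl(\bigvee\{p\in P_\xi\mid p\wedge a=0\}\Bigr)^*\in D.$$
Thus $a\le\cl_\xi(a)$, and a member of $P_\xi$ meets $\cl_\xi(a)$ only if it meets $a$.

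Call an element {\em thin} if no non-zero member of $D$ lies below it. By the hypothesis on densities, the non-zero thin elements are dense. We need the following observation.

\smallskip
$(*)$ {\em Let $r_i\in D$ be pairwise disjoint, let $t_i\le r_i$ be thin, and let $a$ be thin and disjoint from all $r_i$. Then $a\vee\bigvee_it_i$ is thin.}

\smallskip\noindent
Indeed, a non-zero $d\in D$ below this join is not below $a$. So it meets some $t_i$, and then $0<d\wedge r_i\le t_i$, which is impossible.

\medskip
{\em Step 1. For all $r\in A$ and $\xi<\kappa$ there is a thin $t\le r$ with $r\preceq_{P_\xi}t$.}

Take a maximal family of non-zero thin $t_i\le r$ with the elements $\cl_\xi(t_i)$ pairwise disjoint. Its join $t$ is thin by $(*)$. Suppose that $p\in P_\xi$ meets $r$ but not $t$. Then $p$ is disjoint from every $\cl_\xi(t_i)$. A non-zero thin $t'\le p\wedge r$ satisfies $\cl_\xi(t')\le p$, so it can be added to the family. This contradicts maximality.

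\medskip
{\em Step 2. For every thin $a$ there is $a'$ disjoint from $a$ such that $a\preceq_Pa'$ and $a\vee a'$ is thin.}

Put $u_\xi=\cl_\xi(a)$, $u=\bigwedge_{\xi<\kappa}u_\xi$ and $r_\xi=u_\xi-u_{\xi+1}$. The sequence $(u_\xi)$ is decreasing and continuous at limit ordinals. So the $r_\xi$ are pairwise disjoint members of $D$, they are disjoint from $a$, and
$$u_\xi-u=\bigvee_{\xi\le\eta<\kappa}r_\eta .$$
By Step 1, choose thin $t_\xi\le r_\xi$ with $r_\xi\preceq_{P_\xi}t_\xi$, and put $a'=\bigvee_\xi t_\xi$. By $(*)$, $a\vee a'$ is thin.

Let $p\in P$ meet $a$. Every member of $P$ that meets $u$ also meets $a$, so $p\wedge(u-a)\preceq_Pp\wedge a$. By (\ref{notwins}) the reverse relation fails. Hence there is $p'\le p$ in $P$ that meets $a$ and satisfies $p'\wedge u\le a$. Choose $\xi$ with $p'\in P_\xi$. The non-zero element $p'\wedge u_\xi$ of $D$ is not below the thin element $a$, so it is not below $u$. Thus $p'$ meets $r_\eta$ for some $\eta\ge\xi$. As $p'\in P_\eta$, it meets $t_\eta$. So $p$ meets $a'$.

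\medskip
{\em Step 3.} Start with a non-zero thin $a_0$, and obtain $a_{n+1}$ by applying Step 2 to $a_0\vee\dots\vee a_n$. The $a_n$ are pairwise disjoint, and a member of $P$ that meets one of them meets all later ones. So $\bigvee_na_{2n}$ and $\bigvee_na_{2n+1}$ are $P$-twins, contrary to (\ref{notwins}).
\end{proof}

The first part of the following proposition also follows from the disjoint refinement theorem of Balcar and Vojt\'a\v s \cite{BV}.

\begin{pro}\label{other}
Let $\kappa$ be infinite. Every subalgebra $P$ of size at most $\kappa$ is split in each of the following cases:
\begin{enumerate}
\item[\rm(1)] below every $b>0$ there is an antichain of size $\kappa^+$;
\item[\rm(2)] Martin's Axiom holds, $\kappa<\cc$, and $\pi(A\res b)>\kappa$ for all $b>0$.
\end{enumerate}
\end{pro}

\begin{proof}
(1) Take an antichain of size $\kappa^+$ below a given $b>0$. For each $p\in P$ that meets at most $\kappa$ of its members, discard those members. The remaining antichain $W$ has size $\kappa^+$, and every $p\in P$ that meets a member of $W$ meets $\kappa^+$ of them. For each such $p$ choose $w_p,w_p'\in W$ meeting $p$, all chosen elements being distinct. Then $\bigvee_pw_p$ and $\bigvee_pw_p'$ are twins below $b$. Apply Lemma \ref{twins}.

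(2) Suppose not, and assume (\ref{notwins}). There is a maximal antichain $W$ none of whose members lies above a non-zero element of $P$. For $w\in W$ and non-zero $p\in P$ we have $p-w>0$ and $p\wedge w\preceq_Pp-w$. By (\ref{notwins}) the reverse relation fails, so some non-zero $p'\le p$ in $P$ is disjoint from $w$. Repeating this argument, we see that every non-zero $p\in P$ meets infinitely many members of $W$.

Martin's Axiom, applied to the finite partial functions $W\to2$, now gives a colouring of $W$ such that each non-zero $p\in P$ meets members of both colours. The joins of the two colour classes are twins, a contradiction.
\end{proof}

The members of a splitting chain need not be small. This allows us to use complete subalgebras, for which splitting is automatic.

\begin{pro}\label{generated}
Suppose that $g(A\res b)=\gamma$ for all $b>0$, and that every antichain of $A$ has size less than $\cf(\gamma)$. Then $A$ has a splitting chain.
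\end{pro}

\begin{proof}
Since $A$ has infinite antichains, $\gamma$ is uncountable. We first recall the standard argument that a complete subalgebra $C$ with fewer than $\gamma$ complete generators is split. Given $b>0$, there is $a\le b$ that is not of the form $c\wedge b$ with $c\in C$. Let $c_1$ and $c_2$ be the least elements of $C$ above $a$ and $b-a$. Then $u=c_1\wedge c_2$ is non-zero, for otherwise $a=c_1\wedge b$. Each of $a\wedge u$ and $(b-a)\wedge u$ meets exactly those members of $C$ that meet $u$. So they are $C$-twins, and Lemma \ref{twins} applies.

Now let $(x_\xi)_{\xi<\gamma}$ generate $A$ completely. Recursively, let $P_\xi$ be the complete subalgebra generated by the $x_\eta$ and $h_{\eta,k}$ with $\eta<\xi$, and choose $(h_{\xi,k})_k$ independent over $P_\xi$ by the preceding paragraph. Every join in $A$ is attained on a subfamily of size less than $\cf(\gamma)$. So $\bigcup_\xi P_\xi$ is a complete subalgebra, and hence equals $A$.
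\end{proof}

\section{Continua with a given Gleason cover}

\begin{theorem}\label{main}
Let $A$ be an atomless complete Boolean algebra. Suppose that the elements $a>0$ for which $B=A\res a$ satisfies one of the following conditions, with $\lambda=\pi(B)$, are dense:
\begin{enumerate}
\item[\rm(a)] $B$ is $\pi$-homogeneous, and $2^{<\kappa}<\lambda$ for all infinite $\kappa<\lambda$;
\item[\rm(b)] for all infinite $\kappa<\lambda$, there is an antichain of size $\kappa^+$ below every non-zero element of $B$;
\item[\rm(c)] $B$ is $\pi$-homogeneous, $\lambda\le\cc$, and Martin's Axiom holds;
\item[\rm(d)] $g(B\res b)=g(B)$ for all $b>0$ in $B$, and all antichains of $B$ have size less than $\cf(g(B))$.
\end{enumerate}
Then $A$ underlies a connected de Vries algebra. More precisely, for every non-empty separable compact Hausdorff space $Y$ there is a compact Hausdorff space $X$ with $\RC(X)\cong A$ that retracts onto a copy of $Y$ by a shape equivalence.
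\end{theorem}

\begin{proof}
In cases (a)--(c), $B$ has a splitting chain by Lemma \ref{small} and Propositions \ref{gch} and \ref{other}. In case (d) it has one by Proposition \ref{generated}. Apply Theorem \ref{assembly}.
\end{proof}

\begin{proof}[Proof of Theorem A]
The implications (iv)$\Rightarrow$(iii)$\Rightarrow$(ii)$\Rightarrow$(i) follow from \ref{contact} and \ref{irred}. Assume (i). Under GCH we have $2^{<\kappa}=\kappa$ for all infinite $\kappa$, so every $\pi$-homogeneous relative algebra of $A$ satisfies (a). Apply Theorem \ref{assembly} with $Y$ a point, using the chains of Lemma \ref{small}. In its proof, $|J_i|=\pi(A\res a_i)\le\pi(A)$ and $|I|\le\pi(A)$. So the continuum $X\subseteq[0,1]^J$ has weight at most $\pi(A)$. Its weight cannot be smaller, since the closures of the members of a base are dense in $\RC(X)$.
\end{proof}

\begin{cor}\label{spaces}
Let $Z$ be a non-empty compact Hausdorff space without isolated points, of $\pi$-weight $\lambda$. Then $Z$ is co-absolute with a continuum of trivial shape in each of the following cases:
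\begin{enumerate}
\item[\rm(1)] {\rm GCH} holds;
\item[\rm(2)] $\lambda\le\aleph_1$;
\item[\rm(3)] every non-empty open subset of $Z$ contains $\lambda$ pairwise disjoint non-empty open sets;
\item[\rm(4)] Martin's Axiom holds and $\lambda\le\cc$, as is the case when $Z$ is separable.
\end{enumerate}
\end{cor}

\begin{proof}
The algebra $\RC(Z)$ is atomless and has density $\lambda$. Use (a) for (1) and (2), (b) for (3), and (c) for (4).
\end{proof}

\begin{rem}
(1) The measure algebra of $2^{\omega_1}$ satisfies (d). Transporting its measure along the irreducible map onto $X$ gives a normal measure on a continuum, which is the main assertion of \cite{Ple}. A locally connected continuum with more than one point carries no such measure \cite{FP}. So one cannot ask for local connectedness in Theorem A.

(2) In terms of operator algebras, Theorem A says that, under GCH, every commutative AW$^*$-algebra without minimal projections is the injective envelope of a unital commutative C$^*$-algebra without non-trivial projections. In terms of forcing, it says that every atomless forcing notion is equivalent to forcing with the non-empty open subsets of a continuum.
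\end{rem}

\section{Connectedness without normality}

The real-valued functions of Section 3 are needed only for (C5). Without that axiom, a single collar around each member of a dense set suffices, and collars exist in ZFC.

\begin{proof}[Proof of Theorem B]
Let $A$ be atomless, not necessarily complete. Take a maximal antichain of elements $w$ with $A\res w$ $\pi$-homogeneous. For each $w$, list a dense set of non-zero elements of $A\res w$ in order type $\pi(A\res w)$. Concatenating these lists gives a sequence $(a_\alpha)_{\alpha<\delta}$ that is dense in $A$.

We choose $0<b_\alpha\le a_\alpha$ recursively. Let $Q_\alpha$ be the subalgebra generated by the $a_\beta$ and $b_\beta$ with $\beta<\alpha$, and let $w$ be the member of the antichain above $a_\alpha$. Fewer than $\pi(A\res w)$ of these generators meet $w$. So $\{p\wedge a_\alpha\mid p\in Q_\alpha\}$ has size less than $\pi(A\res w)=\pi(A\res a_\alpha)$; it is finite if that cardinal is $\aleph_0$. Hence we can choose $b_\alpha$ with no non-zero member of this set below it. Then
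\begin{equation}\label{collar}
\text{every $p\in Q_\alpha$ that meets $b_\alpha$ also meets $a_\alpha-b_\alpha$.}
\end{equation}

For $F\subseteq\delta$, define a closed, reflexive and symmetric relation $R_F$ on $\Ult(A)$ by declaring $\mathfrak u\,R_F\,\mathfrak v$ if, for all $\alpha\in F$,
$$(b_\alpha\in\mathfrak u\Rightarrow a_\alpha\in\mathfrak v)\quad\text{and}\quad(b_\alpha\in\mathfrak v\Rightarrow a_\alpha\in\mathfrak u).$$
Put $a\con b$ if $\mathfrak u\,R_\delta\,\mathfrak v$ for some $\mathfrak u\ni a$ and $\mathfrak v\ni b$. This is a contact relation. It satisfies (C6), since $a_\alpha\le a^*$ implies $b_\alpha\ncon a$.

We claim that the graph $(\Ult(A),R_F)$ is connected for every finite $F$. For $F=\emptyset$ it is complete. Otherwise let $\alpha=\max F$ and $F'=F\setminus\{\alpha\}$. If $b_\alpha\notin\mathfrak u$, put $\tilde{\mathfrak u}=\mathfrak u$. If $b_\alpha\in\mathfrak u$, use (\ref{collar}) to choose $\tilde{\mathfrak u}$ that contains $a_\alpha-b_\alpha$ and agrees with $\mathfrak u$ on all $a_\beta,b_\beta$ with $\beta\in F'$. In both cases $\mathfrak u\,R_F\,\tilde{\mathfrak u}$. Moreover, $\mathfrak u\,R_{F'}\,\mathfrak v$ implies $\tilde{\mathfrak u}\,R_F\,\tilde{\mathfrak v}$, because neither $\tilde{\mathfrak u}$ nor $\tilde{\mathfrak v}$ contains $b_\alpha$. The claim follows by induction.

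Now let $0<a<1$. By the claim, every $R_F$ with $F$ finite meets the compact set $a\times a^*$. So does their intersection $R_\delta$, which means that $a\con a^*$.
\end{proof}

\section{Normality without completeness}

Proposition \ref{continuum} holds for all Boolean algebras, but Section 4 uses infinite joins. We now show that completeness cannot be dispensed with. In this section $\lambda=\cf(\cc)$, an uncountable regular cardinal, and $2^\omega$ is ordered lexicographically. We use the following ZFC theorem of Bonnet--Shelah \cite{BoSh} and Todor\v cevi\'c \cite{Tod}.

\begin{nist}\label{entangled}
{\em Entangled sets.} There is a set $E\subseteq2^\omega$ of size $\lambda$ with the following property. For every $n\ge1$, every $S\subseteq n$, and every family of $\lambda$ pairwise disjoint injective $n$-tuples from $E$, the family has two distinct members $x,x'$ such that $x_i<x_i'$ holds precisely for $i\in S$.
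\end{nist}

\begin{const}\label{example}
Choose pairwise distinct points $y_\alpha^i\in E$ for $\alpha<\lambda$ and $i<\omega$. List the clopen subsets of $2^\omega$ as $(p_m)_{m<\omega}$. An {\em $m$-tag} is a sequence $v=(\sigma_0,\dots,\sigma_{m+1})$ of finite binary strings with $|\sigma_0|\ge m$. Assign distinct natural numbers $n(v)$ and $n(\sigma)$ to all tags $v$ and all strings $\sigma$, in such a way that, for every $m$-tag $v$, the set $p_m$ depends only on coordinates below $n(v)$. Put $O_n=p_m$ if $n=n(v)$ for an $m$-tag $v$, and $O_n=\emptyset$ for all other $n$.

For $\alpha<\lambda$ define a partial function $\varphi_\alpha$ from $\omega$ to $2$ as follows:
\begin{itemize}
\item $\varphi_\alpha(n(\sigma))=0$ if $\sigma\subseteq y_\alpha^0$;
\item for an $m$-tag $v=(\sigma_0,\dots,\sigma_{m+1})$, let $\varphi_\alpha(n(v))=\varepsilon$ if $y_\alpha^i$ extends $\sigma_i\varepsilon$ for $i\in\{0,m+1\}$ and extends $\sigma_i(1-\varepsilon)$ for $1\le i\le m$.
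\end{itemize}
Consider the closed sets
$$K_\alpha=\{z\in2^\omega\mid\text{for all }n\in\dom\,\varphi_\alpha:\ z\in O_n\text{ or }z(n)=\varphi_\alpha(n)\}.$$
Let $A$ be the field of subsets of $2^\omega$ generated by the clopen sets and the $K_\alpha$. For finite $s\subseteq\lambda$ put $K_s=\bigcap_{\alpha\in s}K_\alpha$, with $K_\emptyset=2^\omega$. A {\em cell} is a set
$$C(U,s,t)=(U\cap K_s)\setminus\bigcup_{\beta\in t}K_\beta,$$
with $U$ clopen and $s,t$ disjoint finite subsets of $\lambda$. Every element of $A$ is a finite union of cells.
\end{const}

Say that $\alpha$ and $\beta$ {\em clash at} $n$ if $\varphi_\alpha(n)$ and $\varphi_\beta(n)$ are defined and different. In that case $K_\alpha\cap K_\beta\subseteq O_n$. By definition, $\alpha\ne\beta$ clash at $n$ precisely when $n=n(v)$ for an $m$-tag $v=(\sigma_0,\dots,\sigma_{m+1})$ such that
\begin{itemize}
\item $\sigma_i$ is the longest common initial segment of $y^i_\alpha$ and $y^i_\beta$, for all $i\le m+1$, and
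\item $m+1$ is the least $i\ge1$ for which $y_\alpha^i,y_\beta^i$ are ordered in the same way as $y_\alpha^0,y_\beta^0$.
\end{itemize}
So a pair clashes at most once. Since $m\le|\sigma_0|$, clashing is also locally constant: for $\alpha\ne\beta$ there is $L$ such that any pair $\alpha',\beta'$ with $y^i_{\alpha'}\res L=y^i_\alpha\res L$ and $y^i_{\beta'}\res L=y^i_\beta\res L$ for all $i<L$ clashes at exactly the same numbers as $\alpha,\beta$.

For a string $x$, we write $[x]$ for the set of its extensions in $2^\omega$.

\begin{lm}\label{cells}
Let $s\subseteq\lambda$ be finite.

{\rm(1)} Let $x\in2^N$. Suppose that $[x]$ meets $K_\alpha$ for each $\alpha\in s$, and that $[x]\subseteq O_n$ for each $n\ge N$ at which two members of $s$ clash. Then $x$ extends to a point of $K_s$, whose values at the numbers $n\ge N$ outside $\bigcup_{\alpha\in s}\dom\,\varphi_\alpha$ may be prescribed arbitrarily.

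{\rm(2)} $K_s$ has no isolated points, and $K_s\cap K_\beta$ is nowhere dense in $K_s$ for $\beta\notin s$.

{\rm(3)} $C(U,s,t)$ is dense in $U\cap K_s$. If it is non-empty and contained in $K_\alpha$, then $\alpha\in s$. Each $K_\alpha$ is a non-empty proper subset of $2^\omega$, and $A$ is atomless.
\end{lm}

\begin{proof}
(1) The requirements at numbers $n<N$ involve only coordinates below $N$, so every extension of $x$ satisfies them. At each $n\ge N$ where some $\varphi_\alpha$, $\alpha\in s$, is defined and there is no clash, use the common value. At a clash the requirements hold because $[x]\subseteq O_n$.

(2) Let $z\in K_s$ and $\beta\notin s$, and let $N$ exceed all clashes within $s$. For every sufficiently long $\sigma\subseteq y_\beta^0$, the number $n(\sigma)$ is at least $N$ and lies in no $\dom\,\varphi_\alpha$ with $\alpha\in s$. By (1), $z\res N$ extends to points of $K_s$ with either value at $n(\sigma)$. Those with value $1$ are not in $K_\beta$.

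(3) The argument for (1), with $N=0$, shows that $K_\alpha\ne\emptyset$. The rest follows from (2).
\end{proof}

The next lemma says that no continuous function on $\Ult(A)$ can play the role that the functions $t_\xi$ played in Section 3. From now on, members of $A$ are again regarded as clopen subsets of $\Ult(A)$ whenever functions are evaluated on them.

\begin{lm}\label{gap}
For every non-zero continuous $f:\Ult(A)\to[0,1]$ there are a clopen $U\subseteq2^\omega$ and a rational $r>0$ such that, on $U$, the function $f$ omits the value $r$ and takes some value greater than $r$.
\end{lm}

\begin{proof}
For $0<\tau<\max f$, let $\nu(\tau)$ be the least value of $|s|$ over all non-empty cells $C(U,s,t)$ on which $f>\tau$. The function $\nu$ is monotone and integer-valued, so it is constant on some interval $[\tau_0,\tau_1]$ with $\tau_0<\tau_1$. Choose a rational $r\in(\tau_0,\tau_1)$ and a non-empty cell $C(U,s,t)$ on which $f>\tau_1$, with $|s|=\nu(\tau_1)$.

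Cover the compact set $f^{-1}(r)$ by finitely many non-empty cells $C(U_j,s_j,t_j)$ on which $\tau_0<f<\tau_1$. Then $|s_j|\ge\nu(\tau_0)=|s|$. If $s_j=s$, then $U\cap U_j\cap K_s=\emptyset$, for otherwise the two cells would meet by Lemma \ref{cells}(3). If $s_j\ne s$, then $s_j\not\subseteq s$, so $K_{s_j}\cap K_s$ is nowhere dense in $K_s$. Hence some clopen $U'\subseteq U$ meets $K_s$ and misses every $U_j\cap K_{s_j}$. This $U'$ meets $C(U,s,t)$ and misses $f^{-1}(r)$.
\end{proof}

Entangledness makes the intersections of the $K_\alpha$ as small as we please.

\begin{lm}\label{short}
Let $p\subseteq2^\omega$ be clopen and let $\Lambda\subseteq\lambda$ have size $\lambda$. Let $d_\alpha\subseteq p\cap K_\alpha$ $(\alpha\in\Lambda)$ be non-empty cells. Then there are $\alpha\ne\beta$ in $\Lambda$ with
$$d_\alpha\cap d_\beta\ne\emptyset\quad\text{and}\quad K_\alpha\cap K_\beta\subseteq p.$$
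Consequently, every antichain of $A$ has size less than $\lambda$.
\end{lm}

\begin{proof}
Write $p=p_m$ and $d_\alpha=C(U_\alpha,s_\alpha,t_\alpha)$. By Lemma \ref{cells}(3), we may list $s_\alpha$ without repetition as $\gamma_\alpha^1,\dots,\gamma_\alpha^{k_\alpha}$ with $\gamma^1_\alpha=\alpha$. Choose $z_\alpha\in d_\alpha$, and choose $N_\alpha$ above all clashes within $s_\alpha$ such that $[z_\alpha\res N_\alpha]\subseteq p\cap U_\alpha$. Choose $L_\alpha>m$ witnessing local constancy for all pairs from $s_\alpha$.

Using the $\Delta$-system lemma and the regularity of $\lambda$, shrink $\Lambda$ so that:
\begin{itemize}
\item $k=k_\alpha$, $N=N_\alpha$, $x=z_\alpha\res N$, $L=L_\alpha$, and the strings $y^i_{\gamma_\alpha^j}\res L$ for $i<L$, $j\le k$, do not depend on $\alpha$;
\item the sets $s_\alpha\cup t_\alpha$ form a $\Delta$-system, and every $s_\alpha$ contains the same elements of the root in the same positions.
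\end{itemize}
Then $s_\alpha\cap t_\beta=\emptyset$ for all $\alpha,\beta\in\Lambda$. Call a position $j$ {\em free} if $\gamma_\alpha^j$ is outside the root. Position $1$ is free.

The tuples $(y^i_{\gamma_\alpha^j}\mid j\text{ free},\ i\le m+1)$, $\alpha\in\Lambda$, are injective and pairwise disjoint. By \ref{entangled} there are $\alpha\ne\beta$ such that, for all free $j$ and all $i\le m+1$,
$$y^i_{\gamma_\alpha^j}<y^i_{\gamma_\beta^j}\iff i\in\{0,m+1\}.$$
Since $L>m$, the longest common initial segments of these pairs form an $m$-tag for each free $j$. So $\gamma_\alpha^j$ and $\gamma_\beta^j$ clash exactly once, at a number $n$ with $O_n=p$. For $j=1$ this gives $K_\alpha\cap K_\beta\subseteq p$.

For $j\ne j'$, the pair $\gamma_\alpha^j,\gamma_\beta^{j'}$ clashes at the same numbers as $\gamma_\alpha^j,\gamma_\alpha^{j'}$. So all remaining clashes within $s_\alpha\cup s_\beta$ lie below $N$. As $[x]\subseteq p$ and $z_\alpha,z_\beta\in[x]$, Lemma \ref{cells}(1) shows that $[x]$ meets $K_{s_\alpha\cup s_\beta}$. By Lemma \ref{cells}(3), the cell
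$$d_\alpha\cap d_\beta=C(U_\alpha\cap U_\beta,\ s_\alpha\cup s_\beta,\ t_\alpha\cup t_\beta)$$
is non-empty.

Finally, suppose that there were $\lambda$ pairwise disjoint non-empty cells $C(U,s,t)$. Non-empty cells with the same $U$ and $s$ meet, so $\lambda$ different sets $s$ occur. Hence $\lambda$ of the cells can be indexed by distinct ordinals $\alpha$ belonging to their sets $s$. This contradicts the first assertion, with $p=2^\omega$.
\end{proof}

\begin{proof}[Proof of Theorem C]
Let $A$ be the atomless algebra of Construction \ref{example}. By \ref{irred}, it suffices to show that $X$ is disconnected whenever $q:\Ult(A)\to X$ is irreducible. We regard continuous functions $X\to[0,1]$ as functions on $\Ult(A)$, and call them {\em $X$-functions}. By irreducibility and Urysohn's Lemma, for every non-zero $e\in A$ there is a non-zero $X$-function that vanishes outside $e$.

For each clopen $U\subseteq2^\omega$, choose a family $\mathcal G_U$ of non-zero $X$-functions vanishing outside $U$, maximal subject to having pairwise disjoint cozero sets. The union of these cozero sets is dense in the clopen set $U$ of $\Ult(A)$. By Lemma \ref{short}, $\bigcup_U\mathcal G_U$ has size less than $\lambda$.

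For each $\alpha<\lambda$, choose a non-zero $X$-function $f_\alpha$ vanishing outside $K_\alpha$. Lemma \ref{gap} gives $U_\alpha$ and a rational $r_\alpha>0$ such that $f_\alpha$ omits $r_\alpha$ on $U_\alpha$ and
$$e_\alpha=U_\alpha\cap\{f_\alpha>r_\alpha\}$$
is a non-zero element of $A$. Note that $e_\alpha\le K_\alpha$. Choose $g_\alpha\in\mathcal G_{U_\alpha}$ that is not identically zero on $e_\alpha$, and apply Lemma \ref{gap} to $g_\alpha\chi_{e_\alpha}$. We obtain a clopen $V_\alpha\subseteq2^\omega$, a rational $r_\alpha'>0$ and a non-empty cell $d_\alpha\subseteq V_\alpha\cap e_\alpha$ such that $g_\alpha$ omits $r'_\alpha$ on $V_\alpha\cap e_\alpha$ and $g_\alpha>r'_\alpha$ on $d_\alpha$.

There are fewer than $\lambda$ possibilities for $(U_\alpha,r_\alpha,g_\alpha,V_\alpha,r_\alpha')$. So this tuple has the same value $(U,r,g,V,r')$ for $\lambda$ many $\alpha$. By Lemma \ref{short}, two of these indices $\alpha\ne\beta$ satisfy $d_\alpha\cap d_\beta\ne\emptyset$ and $K_\alpha\cap K_\beta\subseteq V$. Consider the subsets
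$$W=\{f_\alpha>r,\ f_\beta>r,\ g>r'\}\quad\text{and}\quad W'=\{f_\alpha\ge r,\ f_\beta\ge r,\ g\ge r'\}$$
of $X$. The set $W$ is open, and it is non-empty because its preimage contains $d_\alpha\cap d_\beta$. The set $W'$ is closed, and it is a proper subset because $f_\alpha$ vanishes outside $K_\alpha$.

Let $\mathfrak u\in q^{-1}(W')$. Since $g(\mathfrak u)>0$, the point $\mathfrak u$ lies in $U$, where $f_\alpha$ and $f_\beta$ omit $r$. Thus both exceed $r$ at $\mathfrak u$, and $\mathfrak u$ lies in $e_\alpha\cap e_\beta$, which is contained in $K_\alpha\cap K_\beta$ and hence in $V$. On $V\cap e_\alpha$ the function $g$ omits $r'$, so $g(\mathfrak u)>r'$. Hence $W'=W$, and $X$ is disconnected.
\end{proof}

\begin{rem}
Under the Continuum Hypothesis, the algebra of Construction \ref{example} has size $\aleph_1$. By Corollary \ref{spaces}, its completion then does underlie a connected de Vries algebra. So a space may be co-absolute with a continuum without mapping irreducibly onto one.

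We leave open whether Theorem A holds in ZFC. By Theorem \ref{assembly} and Lemma \ref{small}, an atomless complete algebra that underlies no connected de Vries algebra would have a $\pi$-homogeneous relative algebra $B$ with a subalgebra of size less than $\pi(B)$ that no element of $B$ splits.
\end{rem}

\end{document}
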